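\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The complete asymptotics of the curvature of direct images]{The complete asymptotics of the curvature of direct image bundles associated with high powers of a relatively ample line bundle}
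\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\X\to M$ be a proper holomorphic submersion with $n$-dimensional fibers and let $L$ be a relatively ample line bundle. We give a closed formula for every coefficient in the large $k$ expansion of the curvature of the $L^2$-metric on $\pi_*(L^k+K_{\X/M})$, and of all its Chern character forms. We also compute the first two terms by which the first Chern form differs from the Quillen curvature. As an application, we find that the analytic torsion satisfies $\p\bp\log\tau_k^2=O(k^{n-2})$ with sharp exponent, the leading coefficient being a multiple of the complex Hessian of the Calabi energy of the fibers.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:\X\to M$ be a proper holomorphic submersion whose fibers $\X_y$ are connected and of dimension $n\ge1$. Let $L$ be a line bundle on $\X$ with a smooth weight $\phi$ such that $\omega=\ii\p\bp\phi$ is positive along the fibers, and write $dV=\omega^n/n!$ on each fiber. The direct image
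\[
E^k=\pi_*(L^k+K_{\X/M})
\]
carries the $L^2$-metric $\|u\|^2=\int_{\X_y}|u|^2e^{-k\phi}$. Its curvature was computed by Berndtsson \cite{Be1,Be3}: for $\zeta\in T_yM$ and $u\in E^k_y$,
\begin{equation}\label{bern}
\langle\Theta^{E^k}(\zeta,\bar\zeta)u,u\rangle=k\int_{\X_y}c(\phi)_{\zeta\bar\zeta}\,|u|^2e^{-k\phi}+k\langle(\Delta'+k)^{-1}i_\mu u,i_\mu u\rangle .
\end{equation}
Here $c(\phi)$ is the geodesic curvature, $\mu$ is the Kodaira--Spencer form of $\zeta$, and $\Delta'$ is the $(1,0)$-Laplacian of the fiber.

Ma and Zhang \cite{MZ} proved that $k^{-1}\Theta^{E^k}$ is a Toeplitz operator, so that it has an expansion to all orders. Their method is algorithmic, and they computed the first two symbols. By expanding the resolvent in \eqref{bern}, Wan and Zhang \cite{WZ} found the third term, and with it $c_1(E^k)$ up to $o(k^{n-1})$. They also raised the question of a recursive formula for the further coefficients. We give a closed formula for all the coefficients, and we do so for the curvature operator itself.

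The formula uses two finite sets of directed graphs for each $r$: a set $\mathcal A_r$ of acyclic graphs and a set $\mathcal S_r$ of strongly connected graphs. A graph $G$, with edge set $E_G$ and set of internal vertices $V_G$, stands for a contraction of fiberwise derivatives; see Subsection \ref{sub:graphs}. In local coordinates $(z;v)$ with $\pi(z;v)=z$, define the formal series
\begin{align}
f\star g&=\sum_{r\ge0}k^{-r}C_r(f,g),\qquad C_r(f,g)=\sum_{G\in\mathcal A_r}\frac{(-1)^{|E_G|}}{|\Aut G|}\,G(f,g),\label{star}\\
b&=\sum_{r\ge0}k^{-r}b_r=\exp\Big(-\sum_{r\ge1}k^{-r}\sum_{G\in\mathcal S_r}\frac{(-1)^{|V_G|}}{|\Aut G|}\,G\Big),\label{bdef}\\
\sigma&=\sum_{r\ge0}k^{1-r}\sigma_r=\Big(k\phi_{\alpha\bar\beta}+k^2\big(\phi_{\bar\beta}\star\phi_\alpha-\phi_{\bar\beta}\phi_\alpha\big)\Big)dz^\alpha\wedge d\bar z^\beta,\label{sigma}
\end{align}
where $\phi_\alpha=\p\phi/\p z^\alpha$. Thus $\ii\sigma_0=c(\phi)$, and $\sigma_r=C_{r+1}(\phi_{\bar\beta},\phi_\alpha)\,dz^\alpha\wedge d\bar z^\beta$ for $r\ge1$. We write $T_f$ for the Toeplitz operator with symbol $f$ on $E^k_y$.

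\begin{thm}\label{thm1}
The $b_r$ and $\sigma_r$ are globally defined on $\X$. For every $y\in M$ and every $N$,
\begin{equation}\label{main1}
\Theta^{E^k}=\sum_{r=0}^Nk^{1-r}\,T_{\sigma_r}+O(k^{-N})
\end{equation}
in operator norm. For every $p\ge1$, the Chern character form of bidegree $(p,p)$ has the complete asymptotic expansion
\begin{equation}\label{main2}
\ch_p(E^k)\sim\frac{(\ii)^pk^n}{p!\,(2\pi)^{n+p}}\int_{\X_y}b\cdot\underbrace{\sigma\star\cdots\star\sigma}_{p}\;dV .
\end{equation}
In particular,
\begin{equation}\label{main3}
c_1(E^k)=\frac{\ii}{(2\pi)^{n+1}}\sum_{j=0}^Nk^{n+1-j}\sum_{r=0}^j\int_{\X_y}b_{j-r}\,\sigma_r\,dV+O(k^{n-N}).
\end{equation}
\end{thm}

The case $N=2$ of \eqref{main3} is \cite[Theorem 1.1]{WZ}; see Remark \ref{rem:first}. In Theorem \ref{thm:twist} we extend the result to $L^k+K_{\X/M}$ twisted by any Hermitian holomorphic vector bundle.

We next turn to the Quillen metric $\|\bullet\|_Q$ on $\lambda=(\det E^k)^{-1}$. By a theorem of Bismut, Gillet and Soul\'e \cite{BGS}, its curvature is a polynomial in $k$:
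\begin{equation}\label{quillen}
-c_1(\lambda,\|\bullet\|_Q)=\sum_{j=0}^{n+1}\frac{(-1)^jk^{n+1-j}}{(n+1-j)!}\int_{\X/M}\Td_j(T_{\X/M})\wedge\Big(\frac{\omega}{2\pi}\Big)^{n+1-j}.
\end{equation}
Its first three coefficients agree with those of $c_1(E^k)$ \cite[Theorem 1.2]{WZ}. We show that the agreement ends there, and we compute the next two differences. Let $R$, $\Ric$ and $\rho$ be the curvature tensor, Ricci curvature and scalar curvature of the fibers. Define two functions on $M$ by
\begin{align*}
\mathcal F_2&=\frac1{48}\int_{\X_y}\rho^2\,dV,\\
\mathcal F_3&=\frac1{720}\int_{\X_y}\Big(-3|\p\rho|^2-\frac{22}3\rho^3+19\rho|\Ric|^2-\frac92\rho|R|^2\\
&\hspace{3.2cm}-7R_{i\bar jl\bar m}R_{j\bar i}R_{m\bar l}+\frac13R_{i\bar jp\bar q}R_{j\bar lr\bar p}R_{l\bar iq\bar r}\Big)dV .
\end{align*}

\begin{thm}\label{thm2}
At every point of $M$,
\[
c_1(E^k)=-c_1(\lambda,\|\bullet\|_Q)+\frac{\ii}{(2\pi)^{n+1}}\Big(k^{n-2}\p\bp\mathcal F_2+k^{n-3}\p\bp\mathcal F_3\Big)+O(k^{n-4}).
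\]
\end{thm}

Together with \eqref{quillen}, this expresses the first five coefficients of $c_1(E^k)$ through curvature alone. The analytic torsion $\tau_k$ of $L^k+K_{\X_y}$ satisfies
\begin{equation}\label{diff}
c_1(E^k)+c_1(\lambda,\|\bullet\|_Q)=-\frac{\ii}{2\pi}\p\bp\log\tau_k^2 .
\end{equation}
Hence \eqref{main3} and \eqref{quillen} give every coefficient of $\p\bp\log\tau_k^2$ in closed form. The estimate $o(k^{n-1})$ of \cite[Corollary 1.3]{WZ} is replaced by the following.

\begin{cor}\label{cor}
As $k\to\infty$,
\[
\p\bp\log\tau_k^2=-\frac{k^{n-2}}{48(2\pi)^n}\,\p\bp\int_{\X_y}\rho^2\,dV+O(k^{n-3}).
\]
In every dimension there are families for which the leading term is nonzero. It vanishes if the fibers have constant scalar curvature. If the fibers are K\"ahler--Einstein, then
\[
\p\bp\log\tau_k^2=-\frac{k^{n-3}}{6480(2\pi)^n}\,\p\bp\int_{\X_y}|\nabla'R|^2\,dV+O(k^{n-4}).
\]
\end{cor}

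\begin{rem}
The terms $k^n\log k$ and $k^n$ of $\log\tau_k$ are due to Bismut and Vasserot \cite{BV}. Finski \cite{Fi} proved that a full expansion exists and computed the terms $k^{n-1}\log k$ and $k^{n-1}$. His theorem gives the bound $O(k^{n-2})$ in Corollary \ref{cor}, but not the coefficient, and we use it in the proof of Theorem \ref{thm2}. K\"ohler \cite{Ko} has obtained the full expansion on Hermitian symmetric spaces. For the closely related Gram determinant of $H^0(L^k)$, Klevtsov \cite{Kl} computed five terms on Riemann surfaces and Eum \cite{Eu} identified three terms in all dimensions.
\end{rem}

\begin{rem}
Our formulas of all orders concern the curvature, and so they give $\p\bp$ of the coefficients of $\log\tau_k$. We determine the coefficients of $k^{n-2}$ and $k^{n-3}$ themselves up to Chern numbers. We have not found a closed formula for the later ones.
\end{rem}

Let us describe the method. For a trivial fibration $\phi_z$ is a function on the fiber, and there is the exact identity (cf.\ \cite{Be1,Be2})
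\begin{equation}\label{trivial}
\Theta^{E^k}(\p_z,\p_{\bar z})=kT_{\phi_{z\bar z}}+k^2\big(T_{\phi_{\bar z}}T_{\phi_z}-T_{|\phi_z|^2}\big).
\end{equation}
In general $\phi_z$ is defined only in a chart, and \eqref{trivial} has no meaning. Our main observation is that a section $u$ of $E^k$ which is parallel at a point still satisfies
\[
\p_zu=kT_{\chi\phi_z}u+O(k^{-\infty})
\]
in each chart, where $\chi$ is a cut-off function (Lemma \ref{lem:der}). This makes \eqref{trivial} true for symbols, and the resolvent in \eqref{bern} is never needed. The graphs then enter through Gammelgaard's formula for star products \cite{Ga} and through a version of Xu's formula for the Bergman kernel \cite{Xu1}. For Theorem \ref{thm2}, invariance theory leaves seven unknown constants, which we find by perturbing a flat torus.

Section \ref{sec:prelim} fixes notation and states the results that we quote. Theorem \ref{thm1}, Theorem \ref{thm2} and Corollary \ref{cor} are proved in the three subsections of Section \ref{sec:main}.

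\section{Preliminaries}\label{sec:prelim}

\subsection{The $L^2$-metric and its curvature}

A \emph{chart} consists of holomorphic coordinates $(z;v)$ with $\pi(z;v)=z$ and a holomorphic frame $e$ of $L$, with $|e|^2=e^{-\phi}$. Greek subscripts denote derivatives in $z$, Latin subscripts denote derivatives in $v$, and $(\phi^{\bar ji})$ is the inverse of $(\phi_{i\bar j})$. We identify a section with its coefficient in the frame $dv\otimes e^k$. The inner product then has the local density $u\overline{u'}e^{-k\phi}dm$, where $dm=(\ii)^{n^2}dv\wedge d\bar v$. We put
\[
c(\phi)=\ii\, c(\phi)_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta,\quad c(\phi)_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}-\phi_{\alpha\bar j}\phi^{\bar ji}\phi_{i\bar\beta},\quad
\mu^i_{\bar j}=-\zeta^\alpha\p_{\bar j}(\phi^{\bar li}\phi_{\alpha\bar l}),
\]
and on each fiber
\[
R_{i\bar jl\bar m}=-\phi_{i\bar jl\bar m}+\phi^{\bar qp}\phi_{il\bar q}\phi_{p\bar j\bar m},\quad R_{i\bar j}=\phi^{\bar ml}R_{i\bar jl\bar m},\quad \rho=\phi^{\bar ji}R_{i\bar j},\quad \Delta=\phi^{\bar ji}\p_i\p_{\bar j}.
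\]
Other contractions are written in a frame with $\phi_{i\bar j}=\delta_{ij}$. The squared norm of a tensor is the sum of the squared moduli of its components in such a frame; for example $|\p\rho|^2=\sum|\rho_i|^2$ and $|\nabla'R|^2=\sum|\nabla_pR_{i\bar jl\bar m}|^2$.

By Kodaira vanishing, $E^k$ is a vector bundle with fibers $H^0(\X_y,L^k+K_{\X_y})$. Suppose that $M$ is a disc. Every vector of $E^k_0$ extends to a local holomorphic section which is parallel at $0$. If $u,u'$ are two such sections, then at $0$
\begin{equation}\label{normal}
\p_z\langle u,u'\rangle=0,\qquad \langle\Theta^{E^k}(\p_z,\p_{\bar z})u,u'\rangle=-\p_z\p_{\bar z}\langle u,u'\rangle .
\end{equation}

Let $X$ be a fiber and $H=H^0(X,L^k+K_X)$. We use H\"ormander's estimate in the following form \cite[Chapter VIII]{De}. If $\psi$ is a smooth weight on $L^k$ with $\ii\p\bp\psi\ge c\,\omega$ on $X$, where $c>0$, and if a smooth section $s$ is orthogonal to $H$ with respect to $e^{-\psi}$, then
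\begin{equation}\label{horm}
\|s\|_\psi^2\le c^{-1}\|\bp s\|_\psi^2 .
\end{equation}
On a ball of radius $1/k$ the function $e^{-k\phi}$ varies by a bounded factor. Cauchy's inequalities therefore give, on a compact subset of a chart,
\begin{equation}\label{cauchy}
|\p^Iu|\,e^{-k\phi/2}\le C_I\,k^{n+|I|}\|u\|,\qquad u\in H .
\end{equation}

\subsection{Toeplitz operators and graphs}\label{sub:graphs}

Let $\Pi$ be the orthogonal projection onto $H$, and put $T_fu=\Pi(fu)$ for $f\in C^\infty(X)$. If $\{u_j\}$ is an orthonormal basis of $H$, the Bergman function $B_k$ is defined by $\sum|u_j|^2e^{-k\phi}=B_k\,dV$. Thus $\Tr T_f=\int_XfB_k\,dV$.

\begin{thm}[{\cite{BMS}, \cite[Theorems 7.4.1, 7.4.2]{MM1}, \cite{MM2}}]\label{thm:toep}
There are bidifferential operators $\tilde C_r$, with $\tilde C_0(f,g)=fg$ and $\tilde C_1(f,g)=-\phi^{\bar ji}f_ig_{\bar j}$, such that for every $N$
\[
T_fT_g=\sum_{r=0}^Nk^{-r}T_{\tilde C_r(f,g)}+O(k^{-N-1}).
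\]
Moreover $\|T_f\|\to\sup|f|$. The same holds after twisting by a Hermitian holomorphic vector bundle, for endomorphism-valued symbols and with covariant derivatives in $\tilde C_1$. At a given point, the $\tilde C_r$ and the coefficients of the Bergman kernel expansion depend only on the germs of the metrics.
\end{thm}

In particular, the symbols in an expansion $\sum k^{-r}T_{f_r}$ are unique, and the product $\sum k^{-r}\tilde C_r$ is associative.

A \emph{graph} is a finite directed multigraph, with loops allowed, whose vertices are either internal or external. Every internal vertex must have at least one incoming edge, at least one outgoing edge, and total degree at least three, a loop being counted twice. Automorphisms act on vertices and edges and fix the external vertices. The \emph{weight} of $G$ is $|E_G|-|V_G|$.

To evaluate a graph in a chart, place $\phi$ at each internal vertex and a given function at each external vertex. For each edge, apply $\p_i$ to the function at its tail, apply $\p_{\bar j}$ to the function at its head, and contract with $\phi^{\bar ji}$. The factors $\phi^{\bar ji}$ are not differentiated.

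Let $\mathcal A_r$ be the set of isomorphism classes of graphs of weight $r$ with no directed cycle and with two external vertices, the first without incoming edges and the second without outgoing edges. We write $G(f,g)$ for the value with $f$ at the first vertex and $g$ at the second. Let $\mathcal S_r$ be the set of classes of strongly connected graphs of weight $r$ with no external vertex; the value is again denoted by $G$. Both sets are finite, since $2|E_G|\ge3|V_G|$.

The next statement is Gammelgaard's theorem for the star product with Karabegov form $\nu^{-1}\omega$ \cite{Ka1}. Our edges are oriented opposite to his.

\begin{thm}[\cite{Ga}]\label{thm:gam}
Let $f*g=fg+\nu\,\phi^{\bar ji}f_{\bar j}g_i+O(\nu^2)$ be an associative formal product given by bidifferential operators. Suppose that locally $f*g=fg$ whenever $f$ is holomorphic or $g$ is antiholomorphic, and that $\phi_i*v^l-v^l*\phi_i=\nu\delta_i^l$. Then
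\[
g*f=\sum_{r\ge0}\nu^r\sum_{G\in\mathcal A_r}\frac{(-1)^{|V_G|}}{|\Aut G|}\,G(f,g).
\]
\end{thm}

\subsection{Analytic torsion and the Quillen metric}

Give $T_{\X/M}$ and $K_{\X/M}$ the metrics induced by $\omega$. Let $\Box_k^q$ be the Kodaira Laplacian on $(0,q)$-forms of $\X_y$ with values in $L^k+K_{\X_y}$. The torsion is defined by regularized determinants,
\[
\tau_k^2=\prod_q({\det}'\,\Box_k^q)^{(-1)^{q+1}q},
\]
and the Quillen norm on $\lambda$ is $\tau_k$ times the $L^2$-norm. This gives \eqref{diff}. The map $\pi$ is locally K\"ahler, so by \cite{BGS} the form $-c_1(\lambda,\|\bullet\|_Q)$ is the $(1,1)$-part of $\int_{\X/M}\Td(T_{\X/M})\ch(L^k+K_{\X/M})$. This is \eqref{quillen}, because $\Td(T)\ch(\det T^*)=\sum(-1)^j\Td_j(T)$.

A complete contraction of $p$ factors $R$ carrying $2q$ covariant derivatives in all is said to have \emph{weight} $p+q$.

\begin{thm}[\cite{Fi,DLM}]\label{thm:fin}
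There is an expansion, which may be differentiated along $M$,
\[
\log\tau_k^2\sim-(2\pi)^{-n}\sum_{j\ge0}k^{n-j}(\mathcal L_j\log k+\mathcal T_j).
\]
Here $\mathcal T_j=\int_{\X_y}P_j\,dV$, where $P_j$ is a linear combination of complete contractions of weight $j$ with coefficients depending only on $n$.
\end{thm}

The first sentence is \cite[Theorem 1.1, Remark 1.2]{Fi}. For the second, let $a_{j,u}$ be the coefficient of $k^{n-j}$ in the diagonal of the kernel of $\exp(-u\Box_k/k)$. By \cite[Theorem 2.7]{Fi}, $\mathcal T_j$ is obtained by a Mellin transform in $u$ from the integral of a weighted supertrace of $a_{j,u}$. By \cite[Theorem 1.2]{DLM}, that supertrace is a universal polynomial in $R$ and its covariant derivatives. It is $U(n)$-invariant, hence a combination of complete contractions. Replacing $(L,\phi)$ by $(L^m,m\phi)$ multiplies it by $m^{-j}$, so only weight $j$ occurs.

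\section{The complete asymptotics of the curvature of the direct image}\label{sec:main}

\subsection{The curvature of the $L^2$-metric}

By restricting to discs and polarizing, it is enough to prove \eqref{main1} when $M$ is a disc and $y=0$. Let $X=\X_0$. The first lemma is a weighted estimate for minimal solutions of $\bp$, proved by the twisting argument of \cite{BC}.

\begin{lemma}\label{lem:loc}
Let $Z$ be a compact subset of an open set $V\subset X$. There is $c>0$ such that, for large $k$, every smooth section $w$ with $\Pi w=0$ and $\bp w|_V=0$ satisfies
\[
\|w\|_{L^2(Z)}\le e^{-c\sqrt k}\|\bp w\| .
\]
\end{lemma}

\begin{proof}
Choose a real $\eta\in C_c^\infty(V)$ with $\eta=1$ on $Z$, and put $t=c\sqrt k$. The section $e^{2t\eta}w$ is orthogonal to $H$ for the weight $\psi=k\phi+2t\eta$, and $\ii\p\bp\psi\ge k\omega/2$ for large $k$. Since $\eta=0$ on the support of $\bp w$, \eqref{horm} gives
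\[
\|e^{t\eta}w\|\le\sqrt{2/k}\,\big(\|\bp w\|+2t\sup|\bp\eta|\,\|e^{t\eta}w\|\big).
\]
For small $c$ the last term can be absorbed into the left side.
\end{proof}

Below, $\approx$ means equality up to an error of $L^2$-norm $O(k^{-\infty})\|u\|$, or of operator norm $O(k^{-\infty})$.

\begin{lemma}\label{lem:der}
Let $U$ be a chart, and let $\chi\in C_c^\infty(U\cap X)$ be equal to $1$ on a neighborhood $V$ of a compact set $Z\subset X$. For $u\in H$ the following hold on $Z$.
\begin{enumerate}
\item[(a)] $T_{\chi g}u\approx gu$ for every holomorphic function $g$ on $U\cap X$.
\item[(b)] $kT_{\chi\phi_i}u\approx\p_iu$.
\item[(c)] $kT_{\chi\phi_z}u\approx\p_zu$, if $u$ is extended to a holomorphic section of $E^k$ parallel at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the difference of the two sides is holomorphic on $V$. By Lemma \ref{lem:loc} it is enough to extend this difference from $V$ to a section $w$ on $X$ with $\Pi w=0$ and $\|\bp w\|\le Ck^C\|u\|$.

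For $f\in C^\infty(X)$ put $w_f=fu-T_fu$. Then $\Pi w_f=0$ and $\bp w_f=u\,\bp f$. For (a), take $w=w_{\chi g}$. For (b), take
\[
w=e^{k\phi}\p_i(\chi ue^{-k\phi})+kw_{\chi\phi_i}.
\]
The first summand is orthogonal to $H$ by integration by parts, and \eqref{cauchy} bounds $\bp w$.

For (c), cover $X$ by finitely many charts $U_a$ with $U_1=U$. Choose a subordinate partition of unity $\theta_a$ on a neighborhood of $X$ in $\X$, with $\theta_1=1$ near $\supp\chi$. Let $u_a$ and $\phi^a$ be the local expressions of $u$ and $\phi$, and set
\[
w_0=\sum_ae^{k\phi^a}\p_z\big(\theta_au_ae^{-k\phi^a}\big)\Big|_{z=0}.
\]
The $a$-th summand is computed in the chart $U_a$ and is regarded as a section on $X$ supported there. Let $u'$ be a holomorphic section of $E^k$ parallel at $0$. Differentiating
\begin{equation}\label{pu}
\langle u,u'\rangle=\sum_a\int\theta_au_a\overline{u'_a}\,e^{-k\phi^a}dm
\end{equation}
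and using \eqref{normal}, we get $\langle w_0,u'\rangle=0$. Hence $\Pi w_0=0$.

By the chain rule, the sections represented by $\p_zu_a$ and $\p_zu_b$ differ on $U_a\cap U_b$ by a first order fiberwise differential operator applied to $u$, with coefficients affine in $k$. Since $\sum\theta_a=1$, it follows that $w_0=\p_zu_b+P_bu_b$ on $U_b\cap X$, where $P_b$ is an operator of the same kind. Now $\p_zu_b$ is holomorphic, so $\bp w_0=\bp(P_bu_b)$, and \eqref{cauchy} gives $\|\bp w_0\|\le Ck^C\|u\|$. On $V$ we have $w_0=\p_zu-k\phi_zu$. Thus $w=w_0+kw_{\chi\phi_z}$ has the required properties.
\end{proof}

The next lemma is the identification theorem of Karabegov and Schlichenmaier \cite{KS} for the bundle $L^k+K_X$. It follows quickly from Lemma \ref{lem:der}.

\begin{lemma}\label{lem:star}
The operators $\tilde C_r$ of Theorem \ref{thm:toep} are the operators $C_r$ of \eqref{star}.
\end{lemma}

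\begin{proof}
Let $f$ be supported in $Z$. By (a), (b) and an integration by parts,
\[
T_fT_{\chi g}\approx T_{fg},\qquad kT_fT_{\chi\phi_i}u\approx\Pi(f\p_iu)=T_{k\phi_if-f_i}u .
\]
Write $\tilde\star=\sum k^{-r}\tilde C_r$. Since symbols are unique and the $\tilde C_r$ are local, we obtain $f\,\tilde\star\,g=fg$ for holomorphic $g$, and $f\,\tilde\star\,\phi_i=f\phi_i-k^{-1}f_i$. Taking adjoints gives $\bar g\,\tilde\star\,f=\bar gf$. So the opposite product $g*f=f\,\tilde\star\,g$ satisfies the hypotheses of Theorem \ref{thm:gam} with $\nu=-1/k$. Finally $(-1)^{r+|V_G|}=(-1)^{|E_G|}$ for $G\in\mathcal A_r$.
\end{proof}

Xu \cite{Xu1} expressed the Bergman function of $L^k$ as a sum over strongly connected graphs; see also \cite{Xu2}. We need the version for $L^k+K_X$, whose coefficients are different. We include a proof by peak sections \cite{Ti}.

\begin{lemma}\label{lem:berg}
We have $B_k\sim(k/2\pi)^n\,b$ uniformly on $X$, with $b$ given by \eqref{bdef} in any chart.
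\end{lemma}

\begin{proof}
Fix $N$ and a point of $X$, taken as the origin of the chart. The values of the graphs are unaffected by linear changes of $v$ and by changes of frame. We may therefore assume that on $X$
\[
\phi=|v|^2+\sum_{r=3}^{N+2}\psi_r+O(|v|^{N+3}),
\]
where $\psi_r$ is homogeneous of degree $r$ and has no purely holomorphic or antiholomorphic monomial. Put $\epsilon=k^{-1/2}$, $v=\epsilon x$ and $\Psi=\sum\epsilon^{r-2}\psi_r(x)$. Let $\mathbb E$ be integration against $\pi^{-n}e^{-|x|^2}$.

\emph{Step 1.} Consider strongly connected graphs with no external vertex which may also have \emph{legs}, that is, incoming edges without a tail. Legs count in the degree conditions and may be permuted by automorphisms. Evaluate such a graph by placing $-\epsilon^{r-2}\psi_r$ at each vertex of degree $r$ and applying $\bar x^j\p_{\bar j}$ for each leg. Let $S(\bar x)$ be the sum of all these values, each divided by the number of automorphisms. It is a formal series in $\epsilon$ without constant term, its coefficients are polynomials in $\bar x$, and $e^{-S(0)}=b$ modulo $\epsilon^{N+1}$. We claim that for every multi-index $I$
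\begin{equation}\label{wick}
\mathbb E\big[x^Ie^{-S(\bar x)-\Psi}\big]=\delta_{I,0}
\end{equation}
as formal series.

By Wick's formula, the left side is a sum over diagrams, each divided by its number of automorphisms. A diagram consists of one external vertex carrying $x^I$, of vertices carrying terms of $-\Psi$, and of blocks carrying terms of $-S$. Each edge runs from a factor $x^i$ to a factor $\bar x^i$. So no edge enters the external vertex, and no edge leaves a block.

Replace each block by the graph from which it came. Call a strongly connected component \emph{terminal} if it consists of internal vertices and no edge leaves it. The diagrams then correspond exactly to the pairs $(G,\mathcal C)$, where $G$ is a graph and $\mathcal C$ is an arbitrary set of terminal components of $G$. The pair contributes $(-1)^{|\mathcal C|}$ times the value of $G$. Thus the coefficient of $G$ is $|\Aut G|^{-1}\sum_{\mathcal C}(-1)^{|\mathcal C|}$. If $G$ has an internal vertex, then following edges from it leads to a terminal component, and this sum vanishes. Only $\mathbb E[x^I]=\delta_{I,0}$ remains, which proves \eqref{wick}.

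\emph{Step 2.} Let $P$ and $Q$ be the truncations of $e^{-S}$ and $e^{-S-\Psi}$ after the order $\epsilon^N$. Let $\chi_k$ be a dilate of a fixed radial cut-off, equal to $1$ for $|x|\le k^{1/8}$ and to $0$ for $|x|\ge2k^{1/8}$. Put $s=\chi_k\overline P$. Since $\overline P$ is holomorphic, $\|\bp s\|=O(k^{-\infty})$. Also $\|s\|=O(\epsilon^n)$. On $\supp\chi_k$ the function $k|v|^3$ is bounded, so Taylor's formula gives
\[
Pe^{-k\phi}=\big(Q+O(\epsilon^{N+1}(1+|x|)^C)\big)e^{-|x|^2}.
\]
By the Cauchy--Schwarz inequality, for $u\in H$,
\[
\langle u,s\rangle=(2\pi/k)^n\,\mathbb E[\chi_kuQ]+O(\epsilon^{N+1+n})\|u\|.
\]
Expand $u$ in its Taylor series. By rotation invariance only the terms of degree at most $\deg Q$ contribute. Their coefficients are bounded by \eqref{cauchy}, so removing $\chi_k$ from these terms costs $O(k^{-\infty})\|u\|$. By \eqref{wick} we conclude that
\[
\langle u,s\rangle=(2\pi/k)^nu(0)+O(\epsilon^{N+1+n})\|u\| .
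\]
Let $\kappa\in H$ represent evaluation at $0$, so that $\|\kappa\|^2=B_k(0)$. We have shown that
\[
\|\Pi s-(2\pi/k)^n\kappa\|=O(\epsilon^{N+1+n}).
\]
In particular $\|\kappa\|=O(\epsilon^{-n})$, and pairing with $\kappa$ gives $(\Pi s)(0)=(2\pi/k)^nB_k(0)+O(\epsilon^{N+1})$. On the other hand, $s-\Pi s$ has norm $O(k^{-\infty})$ by \eqref{horm} and is holomorphic for $|x|<k^{1/8}$. Hence $(\Pi s)(0)=\overline{P(0)}+O(k^{-\infty})$. Since $B_k$ is real, $(2\pi/k)^nB_k(0)=P(0)+O(\epsilon^{N+1})$. All constants are uniform in the point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take any finite cover of $X$ by charts $U_a$ and any subordinate partition of unity $\theta_a$ near $X$. Choose real $\chi_a\in C_c^\infty(U_a\cap X)$ equal to $1$ near $X\cap\supp\theta_a$. At $z=0$ put
\[
S_a=kT_{\chi_a\phi^a_z},\qquad p_a=e^{k\phi^a}\p_z(\theta_ae^{-k\phi^a}),\qquad q_a=e^{k\phi^a}\p_z\p_{\bar z}(\theta_ae^{-k\phi^a}).
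\]
The functions $p_a$ and $q_a$ are polynomials in $k$ and are supported in $\supp\theta_a$. Write $\Theta=\Theta^{E^k}(\p_z,\p_{\bar z})$. For sections $u,u'$ parallel at $0$, \eqref{normal} and \eqref{pu} give
\[
-\langle\Theta u,u'\rangle=\sum_a\int\Big(\theta_a\,\p_zu_a\,\overline{\p_zu'_a}+\bar p_a\,\p_zu_a\,\overline{u'_a}+p_a\,u_a\,\overline{\p_zu'_a}+q_a\,u_a\overline{u'_a}\Big)e^{-k\phi^a}dm .
\]
By Lemma \ref{lem:der}(c) we may replace $\p_zu_a$ by $S_au$ and $\p_zu'_a$ by $S_au'$. Therefore
\begin{equation}\label{patch}
-\Theta\approx\sum_a\big(S_a^*T_{\theta_a}S_a+T_{\bar p_a}S_a+S_a^*T_{p_a}+T_{q_a}\big).
\end{equation}

By Theorem \ref{thm:toep} and Lemma \ref{lem:star}, the right side has a complete Toeplitz expansion, whose symbol is obtained by replacing products of operators by $\star$. As symbols are unique, the result does not depend on the charts or on the partition of unity. To find it near a given point in a given chart, take that chart as $U_1$ and take $\theta_1=1$ near the point. Since $\star$ is local, the terms with $a\ne1$ contribute nothing there. Moreover $p_1=-k\phi_z$ and $q_1=k^2\phi_z\phi_{\bar z}-k\phi_{z\bar z}$ near the point. So the symbol of $-\Theta$ is
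\[
(1-1-1)\,k^2\,\phi_{\bar z}\star\phi_z+k^2\phi_z\phi_{\bar z}-k\phi_{z\bar z}=-\sigma(\p_z,\p_{\bar z}).
\]
This proves \eqref{main1} and shows that $\sigma$ is globally defined. The same holds for $b$ by Lemma \ref{lem:berg}.

Finally, $\ch_p(E^k)=\frac1{p!}\Tr(\frac{\ii}{2\pi}\Theta^{E^k})^p$. The operator $(\Theta^{E^k})^p$ has symbol $\sigma\star\cdots\star\sigma$, and $|\Tr A|\le Ck^n\|A\|$ for every operator $A$ on $H$. So \eqref{main2} follows from Lemma \ref{lem:berg}.
\end{proof}

\begin{rem}\label{rem:first}
At the center of K\"ahler normal coordinates on the fiber, a graph vanishes unless each internal vertex has at least two incoming and two outgoing edges. At such a point $-\zeta^\alpha\phi_{\alpha\bar i\bar j}=\mu_{\bar i\bar j}$, and the further antiholomorphic derivatives are covariant ones. Put $(R\mu)_{\bar l\bar m}=R_{i\bar lj\bar m}\mu_{\bar i\bar j}$. One, two and five graphs survive in $\mathcal A_2$, $\mathcal A_3$ and $\mathcal A_4$ respectively. Evaluated on $(\zeta,\bar\zeta)$, they give
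\begin{align*}
\sigma_1&=\tfrac12|\mu|^2,\qquad\sigma_2=-\tfrac16|\bar\nabla\mu|^2-\tfrac14\langle R\mu,\mu\rangle,\\
\sigma_3&=\tfrac1{24}|\bar\nabla^2\mu|^2+\tfrac14R_{i\bar lj\bar m}\nabla_{\bar q}\mu_{\bar i\bar j}\overline{\nabla_{\bar q}\mu_{\bar l\bar m}}
+\tfrac16\operatorname{Re}\big(\nabla_{\bar q}R_{i\bar lj\bar m}\,\mu_{\bar i\bar j}\overline{\nabla_{\bar q}\mu_{\bar l\bar m}}\big)+\tfrac18|R\mu|^2 .
\end{align*}
Likewise $b_1=-\rho/2$ and $b_2=-\frac16\Delta\rho+\frac1{24}(|R|^2-4|\Ric|^2+3\rho^2)$. The terms $\sigma_0,\sigma_1,\sigma_2$ and $b_1,b_2$ are those used in \cite[Section 3.1]{WZ}.
\end{rem}

Now let $F$ be a Hermitian holomorphic vector bundle on $\X$, with $|u|^2=u^*hu$ in a local holomorphic frame. Extend $\star$ to matrices by matrix multiplication. The formal inverse of $h$ is
\[
h^{\star-1}=\sum_{r\ge0}(1-h^{-1}\star h)^{\star r}\star h^{-1}.
\]
Put $h_{;\alpha}=e^{k\phi}\p_\alpha(he^{-k\phi})$, and define $h_{;\bar\beta}$ and $h_{;\alpha\bar\beta}$ in the same way. Star products on endomorphism bundles are studied in \cite{Ka2}.

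\begin{thm}\label{thm:twist}
The curvature of $\pi_*((L^k+K_{\X/M})\otimes F)$, which near any given point is a vector bundle for large $k$, has a complete Toeplitz expansion with symbol
\[
h^{-1}\big(h_{;\bar\beta}\star h^{\star-1}\star h_{;\alpha}-h_{;\alpha\bar\beta}\big)\,dz^\alpha\wedge d\bar z^\beta .
\]
Its Chern character forms are obtained from the following rules for the twisted Toeplitz operators $T^F_f$, where in the second rule $f$ is supported in a chart:
\[
f\star_Fg=h^{-1}\big((hf)\star h^{\star-1}\star(hg)\big),\qquad
\Tr T^F_f\sim\Big(\frac k{2\pi}\Big)^n\int_{\X_y}b\,\tr\big(h^{\star-1}\star(hf)\big)\,dV .
\]
\end{thm}

\begin{proof}
By the last sentence of Theorem \ref{thm:toep}, it suffices to check the two rules when $F$ is trivial on $X$ and $h$ is globally defined. In that case $T^F_f=T_h^{-1}T_{hf}$, and the rules follow from Lemmas \ref{lem:star} and \ref{lem:berg}.

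For large $k$, the Nakano curvature of $L^k\otimes F$ with the weight $\psi$ of Lemma \ref{lem:loc} is at least $k\omega/2$ on $X$, so that lemma still holds. The proofs of Lemma \ref{lem:der}(c) and of \eqref{patch} then apply with $he^{-k\phi}$ in place of $e^{-k\phi}$. The function $-k\phi_z$ is replaced by $h^{-1}h_{;z}$, whose adjoint with respect to $h$ is $h^{-1}h_{;\bar z}$. The symbol of the curvature is therefore $(h^{-1}h_{;\bar z})\star_F(h^{-1}h_{;z})-h^{-1}h_{;z\bar z}$, and the first rule gives the stated formula.
\end{proof}

\subsection{Comparison with the curvature of the Quillen metric}

The expansions \eqref{main3} and \eqref{quillen} contain no logarithms. Hence \eqref{diff} and Theorem \ref{thm:fin} give $\p\bp\mathcal L_j=0$ and
\begin{equation}\label{diff2}
c_1(E^k)+c_1(\lambda,\|\bullet\|_Q)\sim\frac{\ii}{(2\pi)^{n+1}}\sum_{j\ge0}k^{n-j}\p\bp\mathcal T_j .
\end{equation}
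We write $\equiv$ for equality up to a linear combination of Chern numbers of $(\X_y,L)$. Such combinations are locally constant on $M$. We must show that $\mathcal T_0\equiv\mathcal T_1\equiv0$, $\mathcal T_2\equiv\mathcal F_2$ and $\mathcal T_3\equiv\mathcal F_3$. Put
\[
I_1=\rho^3,\quad I_2=\rho|\Ric|^2,\quad I_3=\rho|R|^2,\quad I_4=R_{i\bar jl\bar m}R_{j\bar i}R_{m\bar l},\quad I_5=R_{i\bar jp\bar q}R_{j\bar lr\bar p}R_{l\bar iq\bar r}.
\]

\begin{lemma}\label{lem:inv}
There are constants $A,A',x_1,\dots,x_5$ depending only on $n$ such that
\[
\mathcal T_0\equiv\mathcal T_1\equiv0,\qquad \mathcal T_2\equiv A\int\rho^2\,dV,\qquad\mathcal T_3\equiv\int\Big(A'|\p\rho|^2+\sum_{i=1}^5x_iI_i\Big)dV .
\]
\end{lemma}

\begin{proof}
The only contractions of weights $0$ and $1$ are $1$ and $\rho$, which gives the first assertion.

Next we treat contractions containing derivatives. By the Bianchi and Ricci identities, $\nabla^pR$ is symmetric in its holomorphic indices and in its antiholomorphic indices, up to terms of higher degree in $R$. Up to such terms, a contraction of weight $j\ge2$ which is linear in $R$ equals $\Delta^{j-1}\rho$, and so has integral zero. A quadratic contraction of weight $3$ becomes a contraction of $\nabla'R$ with its conjugate after at most one integration by parts. If it is not $|\p\rho|^2$, integrate by parts in one holomorphic and then in one antiholomorphic index joining the two factors. Up to cubic terms, this raises the number of traces inside each factor by one. After at most two such steps we reach $|\p\rho|^2$.

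It remains to treat contractions of $j$ factors $R$ without derivatives. A $2$-regular bipartite multigraph is a union of two perfect matchings, so each such contraction has the form
\[
J_{\gamma,\delta}=\prod_{a=1}^jR_{i_a\bar i_{\gamma(a)}l_a\bar l_{\delta(a)}}
\]
for two permutations $\gamma,\delta$. It depends only on the unordered pair $\{\gamma,\delta\}$ up to conjugation. For fixed $\delta$, the form $\sum_\gamma\operatorname{sgn}(\gamma)J_{\gamma,\delta}\,dV$ is a constant multiple of a characteristic form times $\omega^{n-j}$, and it is zero if $j>n$. For $j=2$ this gives
\begin{equation}\label{rel2}
\int\rho^2\,dV\equiv\int|\Ric|^2\,dV\equiv\int|R|^2\,dV .
\end{equation}
For $j=3$, let $\tau\ne\tau'$ be transpositions and let $c$ be a $3$-cycle. There are eight classes of pairs:
\[
J_{1,1}=I_1,\quad J_{1,\tau}=I_2,\quad J_{\tau,\tau}=I_3,\quad J_{\tau,\tau'}=I_4,\quad J_{c,c^{-1}}=I_5,\quad J_{1,c},\quad J_{\tau,c},\quad J_{c,c}.
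\]
Taking $\delta=1,\tau,c$, we see that the integrals of
\begin{equation}\label{rel3}
I_1-3I_2+2J_{1,c},\qquad I_2-I_3-2I_4+2J_{\tau,c},\qquad J_{1,c}-3J_{\tau,c}+J_{c,c}+I_5
\end{equation}
are $\equiv0$. This eliminates the last three classes.
\end{proof}

To find the constants, let $X$ be a polarized abelian variety of dimension $n$, with a weight $\phi_0$ such that $(\phi_0)_{i\bar j}=\delta_{ij}$ in linear coordinates. For a real $f\in C^\infty(X)$, consider the trivial fibration over a small disc with
\begin{equation}\label{family}
\phi=\phi_0+tf,\qquad t=z+\bar z .
\end{equation}
In the rest of this subsection Toeplitz operators refer to $\phi_0$. By \eqref{star} and \eqref{bdef}, we have $b=1$ and $C_r(f,g)=\frac{(-1)^r}{r!}f_{i_1\cdots i_r}g_{\bar i_1\cdots\bar i_r}$.

\begin{lemma}\label{lem:torus}
For the family \eqref{family} and $j\ge2$, the derivative $\frac{d^2}{dt^2}\mathcal T_j|_{t=0}$ is the coefficient of $k^{n-j}$ in
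\begin{equation}\label{second}
(2\pi)^nk^2\Tr\big(T_f^2-T_{f^2}\big).
\end{equation}
For $j\ge3$, the derivative $\frac{d^3}{dt^3}\mathcal T_j|_{t=0}$ is the coefficient of $k^{n-j}$ in
\begin{equation}\label{third}
(2\pi)^nk^3\Tr\big(T_{f^3}-3T_{f^2}T_f+2T_f^3\big).
\end{equation}
\end{lemma}

\begin{proof}
The Gram matrix of a basis which is orthonormal at $t=0$ is the matrix of $T_{e^{-ktf}}$. So $c_1(E^k)=\frac{\ii}{2\pi}D_k''(t)\,dz\wedge d\bar z$, where $D_k(t)=-\log\det T_{e^{-ktf}}$. Expanding the logarithm shows that \eqref{second} and \eqref{third} are $(2\pi)^nD_k''(0)$ and $(2\pi)^nD_k'''(0)$.

The coefficient of $k^{n-j}$ in \eqref{quillen} is zero if $j>n$. Otherwise it is a multiple of the fiber integral of $\Td_{j+1}\wedge\omega^{n-j}$. At most two of the $j+1$ curvature factors can contain $dz$ or $d\bar z$. The others are curvatures of the fiber, which are $O(t)$. So this coefficient is $O(t^{j-1})$. The lemma follows from \eqref{diff} and Theorem \ref{thm:fin}.
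\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $\Delta f=-\ell f$ with $\ell>0$ and $\int f^2dV=1$. Then \eqref{second} has the expansion $k^{n+2}(e^{-\ell/k}-1)$, so
\begin{equation}\label{quad}
\frac{d^2\mathcal T_j}{dt^2}\Big|_{t=0}=\frac{(-1)^j\ell^{j+2}}{(j+2)!},\qquad j\ge2 .
\end{equation}
We have $\rho=-t\ell^2f+O(t^2)$ and $I_i=O(t^3)$. Hence $2A\ell^4=\ell^4/24$ and $2A'\ell^5=-\ell^5/120$, that is,
\[
A=\frac1{48},\qquad A'=-\frac1{240}.
\]

We now use third derivatives, which are cubic forms in $f$. We polarize them and evaluate on three characters $e_a=\exp\ii(\xi_a\cdot v+\bar\xi_a\cdot\bar v)$ of $X$ with $\xi_1+\xi_2+\xi_3=0$. For an invariant $P$, let $[P]$ be the value so obtained from $\int P\,dV$, divided by the volume of $X$. Equivalently, $[P]$ is the normalized coefficient of $t_1t_2t_3$ for the weight $\phi_0+\sum t_ae_a$.

Put $g_{ab}=\xi_a\cdot\bar\xi_b$ and $\ell_a=g_{aa}$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of $\ell_1,\ell_2,\ell_3$. The rows and columns of $(g_{ab})$ sum to zero. It follows that $d=\ell_a\ell_b-|g_{ab}|^2$ is the same for all $a\ne b$, and that $\ell_1g_{23}-g_{21}g_{13}=-d$.

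Since $e_a\star e_b=e^{g_{ab}/k}e_ae_b$, the polarization of \eqref{third}, divided by the volume, has the expansion
\[
k^{n+3}\Big(1-\sum_ae^{-\ell_a/k}+e^{-\eta/k}+e^{-\bar\eta/k}\Big),\qquad\eta=\ell_1-g_{23}.
\]
Here $\eta+\bar\eta=s_1$ and $\eta\bar\eta=s_2-d$. By Lemma \ref{lem:torus} and Newton's identities,
\begin{equation}\label{P3}
\begin{split}
720\,[P_3]&=\eta^6+\bar\eta^6-\ell_1^6-\ell_2^6-\ell_3^6\\
&=6s_1^4d-18s_1^2s_2d+6s_2^2d-6s_1^3s_3+12s_1s_2s_3\\
&\quad+9s_1^2d^2-6s_2d^2+2d^3-3s_3^2 .
\end{split}
\end{equation}

Next we compute $[\,|\p\rho|^2]$. From $\rho=-\phi^{\bar ji}\p_i\p_{\bar j}\log\det(\phi_{p\bar q})$, the coefficient of $t_1$ in $\rho$ is $-\ell_1^2e_1$, and the coefficient of $t_2t_3$ is $-s_1|g_{23}|^2e_2e_3$. The coefficient of $t_1$ in $\phi^{\bar ji}\det(\phi_{p\bar q})$ is $(\bar\xi_{1,i}\xi_{1,j}-\ell_1\delta_{ij})e_1$. Summing over cyclic permutations of $1,2,3$, we get
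\begin{align*}
[\,|\p\rho|^2]&=2s_1\sum\ell_1^3|g_{23}|^2-2d\sum\ell_2^2\ell_3^2\\
&=2\big(s_1^3s_3-2s_1s_2s_3-s_1^4d+3s_1^2s_2d-s_1s_3d-s_2^2d\big).
\end{align*}
The coefficient of $t_a$ in $R_{i\bar jl\bar m}$ is $-\xi_{a,i}\bar\xi_{a,j}\xi_{a,l}\bar\xi_{a,m}e_a$. Put $m_1=\ell_1|g_{23}|^2=s_3-\ell_1d$, and define $m_2,m_3$ cyclically. Then
\begin{align*}
[I_1]&=-6s_3^2,\\
[I_2]&=-2s_3\textstyle\sum m_a=-6s_3^2+2s_1s_3d,\\
[I_3]&=-2\textstyle\sum m_a^2=-6s_3^2+4s_1s_3d-2s_1^2d^2+4s_2d^2,\\
[I_4]&=-2\textstyle\sum_{a<b}m_am_b=-6s_3^2+4s_1s_3d-2s_2d^2,\\
[I_5]&=-6|g_{12}g_{23}g_{31}|^2=-6s_3^2+6s_1s_3d-6s_2d^2+6d^3 .
\end{align*}
Comparison with \eqref{P3} shows that
\[
720\,[P_3]=-3[\,|\p\rho|^2]-\tfrac{22}3[I_1]+19[I_2]-\tfrac92[I_3]-7[I_4]+\tfrac13[I_5].
\]
Since $A'=-3/720$, Lemma \ref{lem:inv} gives $\mathcal T_3-\mathcal F_3\equiv\sum y_i\int I_i\,dV$, with constants $y_i$ such that $\sum y_i[I_i]=0$ for all choices of characters.

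Suppose that $n\ge2$. The dual lattice is Zariski dense in $\mathbb R^{2n}$, and the Gram matrices of pairs of vectors in $\mathbb C^n$ fill an open set of Hermitian matrices. So $s_1,s_2,s_3,d$ satisfy no polynomial relation. The five polynomials $[I_i]$ are linearly independent, and hence all $y_i$ vanish. If $n=1$, then every $I_i$ equals $\rho^3$, and $[\rho^3]\ne0$ for suitable characters, so $\sum y_i=0$. In both cases $\mathcal T_3\equiv\mathcal F_3$. The theorem now follows from \eqref{diff2}.
\end{proof}

\begin{rem}
By \eqref{quad}, for every $j\ge2$ the two curvatures differ at the order $k^{n-j}$ for the family \eqref{family}.

For higher Chern character forms, the departure from the Riemann--Roch form can occur earlier. Take $\phi=\phi_0+|z|^2f$ over a ball in $\mathbb C^2$, with $f$ as in \eqref{quad}, and put $\gamma=\frac{\ii}{2\pi}\p\bp|z|^2$. At $z=0$, \eqref{main2} gives $(2\pi)^n\ch_2(E^k)\sim\frac12k^{n+2}e^{-\ell/k}\gamma^2$, whose third coefficient is $\frac14\ell^2\gamma^2$. The third coefficient of the Riemann--Roch form, in the same normalization, is $\int_X(\frac18(\Delta f)^2-\frac1{24}|f_{i\bar j}|^2)\,dV\,\gamma^2=\frac1{12}\ell^2\gamma^2$.
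\end{rem}

\subsection{An application}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{diff} and Theorem \ref{thm2},
\begin{equation}\label{tors}
\p\bp\log\tau_k^2=-(2\pi)^{-n}\big(k^{n-2}\p\bp\mathcal F_2+k^{n-3}\p\bp\mathcal F_3\big)+O(k^{n-4}).
\end{equation}
This gives the first formula. By \eqref{quad}, its leading term is nonzero for the family \eqref{family}. If $\rho$ is constant on each fiber, then it is a ratio of Chern numbers, and $\mathcal F_2$ is locally constant.

Suppose finally that $R_{i\bar j}=\kappa\phi_{i\bar j}$ with $\kappa$ constant on each fiber. Then $\kappa$ is locally constant on $M$, and so is $\int|R|^2dV$ by \eqref{rel2}. The same is therefore true of the integrals of $I_1,\dots,I_4$, of $J_{1,c}=n\kappa^3$ and of $J_{\tau,c}=\kappa|R|^2$. Hence, up to locally constant functions,
\[
\mathcal F_3=\frac1{2160}\int I_5\,dV,\qquad\int J_{c,c}\,dV=-\int I_5\,dV,
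\]
where the second equality comes from \eqref{rel3}. Since the Ricci tensor is parallel, the Bianchi and Ricci identities give
\begin{align*}
\nabla_{\bar q}\nabla_qR_{i\bar jl\bar m}&=[\nabla_{\bar q},\nabla_i]R_{q\bar jl\bar m}\\
&=\kappa R_{i\bar jl\bar m}+R_{l\bar pi\bar q}R_{q\bar jp\bar m}-R_{p\bar ji\bar q}R_{q\bar pl\bar m}-R_{p\bar mi\bar q}R_{q\bar jl\bar p}.
\end{align*}
Contracting with $R_{j\bar im\bar l}$ and integrating by parts, we get
\[
\int|\nabla'R|^2dV=\int\big(2I_5-J_{c,c}-\kappa|R|^2\big)dV .
\]
The right side is $3\int I_5\,dV$ up to a locally constant function. Thus $\p\bp\mathcal F_3=\frac1{6480}\p\bp\int|\nabla'R|^2dV$, and \eqref{tors} completes the proof.
\end{proof}

\end{document}
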